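# A short proof that the implicit function theorem fails in scale calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filippenko, Zhou and Wehrheim constructed a sc-smooth map whose zero set branches at a point where the partial differential is invertible. They also constructed a sc-diffeomorphism with discontinuous differential. We derive both theorems from one elementary lemma on diagonal operators. In our branching example every partial differential is invertible. This removes the need for a transversality computation and answers the two questions left open in their paper.

## 1. Introduction

### Known results

Scale calculus, due to Hofer, Wysocki and Zehnder [HWZ1, HWZ2], is the differential calculus underlying polyfold theory. The paper [FZW] contains two theorems, which we cite with the numbering of its arXiv version. The first is its main counterexample. We write $h_t=h(t,\cdot)$.

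> **[FZW, Theorem 2.5].** There are a sc-Banach space $E$ and sc-smooth maps $h:\mathbb R\times E\to E$ and $z:\mathbb R\to E$ with the following properties. The partial differential $dh_0$ is a sc-isomorphism, but $h_t^{-1}(0)=\{0,z(t)\}$, where $z(t)=0$ for $t\le0$ and $z(t)\ne0$ for $t>0$. Moreover, $dh(t,x)$ is surjective for all $(t,x)$, and $dh_t(x)$ is surjective whenever $h_t(x)=0$.

> **[FZW, Theorem 4.1].** There is a sc-diffeomorphism $s$ of a sc-Banach space $F$ such that $ds:F_{k+1}\to\mathcal L(F_k,F_k)$ is discontinuous for every $k\geq 0$.

I know of no other proof of the first theorem. The proof in [FZW] works in exponentially weighted Sobolev spaces, with a travelling bump function $\beta_t=\beta(\cdot+e^{1/t})$. It has four parts:

1. sc-smoothness of the projection $(t,f)\mapsto\langle f,\beta_t\rangle\beta_t$, quoted from [HWZ2, Lemma 1.23], where it is proved by weighted estimates and an induction on the form of the iterated tangent maps;
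2. a separate proof that $(t,f)\mapsto\langle f,\beta_t\rangle$ is sc-smooth;
3. a proof that $t\mapsto e^{-e^{1/t^2}}\beta_t$ is smooth in every weighted space;
4. a computation of $dh$ on the set where $dh_t$ is singular.

The second theorem is proved there by a different construction, with its own estimates.

Two questions are left open in [FZW]. Remark 2.6 asks whether a zero set can branch when all nearby partial differentials are surjective. The Question in §2 asks whether a sc-smooth map must be locally bijective if all its differentials are sc-isomorphisms.

### What is new

Let $E=(E_k)_{k\ge0}$ be the scale of complex sequence spaces

$$E_k=\Big\{x=(x_n)_{n\ge1}\;:\;\|x\|_k^2=\sum_n n^{2k}|x_n|^2<\infty\Big\},$$

regarded as real Banach spaces, and let $F=\mathbb R\times E$.

**Theorem 1.** *There are sc-smooth maps $h:\mathbb R\times E\to E$ and $z:\mathbb R\to E$ such that:*

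- *(a) $h_t=\mathrm{id}$ and $z(t)=0$ for $t\le0$, while $z(t)\ne0$ for $t>0$;*
- *(b) $h_t^{-1}(0)=\{0,z(t)\}$ for every $t$;*
- *(c) $dh_t(x)$ is a sc-isomorphism for every $(t,x)\in\mathbb R\times E_0$. In particular, $dh$ is surjective everywhere.*

**Theorem 2.** *There is a sc-diffeomorphism $s:F\to F$ such that, for every $k\geq 0$, the map $ds:F_{k+1}\to\mathcal L(F_k,F_k)$ is discontinuous at every point.*

These contain the two theorems of [FZW], and Theorem 1(c) answers the first open question. Section 5 answers the second.

The proof of Theorem 1 is the Lemma of Section 2 together with Section 3. The only result it quotes from scale calculus is the chain rule. There are two simplifications.

- We replace the moving projection by a frequency cutoff $x\mapsto(\chi(nt)x_n)_n$, and place the branch $z(t)$ in its kernel. A single lemma, proved without decay estimates or special treatment of $t=0$, shows that both are sc-smooth. Together with the flatness of $e^{-1/r}$, this replaces parts 1–3.
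- We put the nonlinearity on a complex line instead of a real one. A map of the plane can have two zeros and no critical point, so part 4 disappears.

The second change also closes a gap in part 4, explained in Section 6.

Three ideas come from [FZW]: a nonlinearity along a direction that escapes to infinity, a flat term that restores invertibility (their Lemma 2.3), and induction over a family of diagonal operators closed under differentiation (their §4). The map in Theorem 2 is the shift map in Fourier coordinates. Its sc-smoothness and its discontinuity in operator norm are well known [HWZ2, FFGW, FW], so for that theorem I claim only the observation that this map suffices.

## 2. Definitions and the lemma

We recall the definitions from [HWZ2, §§1.1–1.2]. A *sc-Banach space* $X$ is a nested sequence of Banach spaces $X_0\supset X_1\supset\cdots$, called levels, with compact inclusions and with $X_\infty=\bigcap X_k$ dense in every level. Finite-dimensional spaces carry the constant sequence. Put $X^1=(X_{k+1})_{k\ge0}$. A *sc-isomorphism* is a linear map that is a Banach space isomorphism on every level.

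A map $f:X\to Y$ is $\mathrm{sc}^0$ if it maps each $X_k$ continuously to $Y_k$. Such a map is $\mathrm{sc}^{m+1}$ if the following two conditions hold:

- for each $x\in X_1$ there is $df(x)\in\mathcal L(X_0,Y_0)$ with $\|f(x+\xi)-f(x)-df(x)\xi\|_0=o(\|\xi\|_1)$;
- the tangent map $Tf:X^1\times X\to Y^1\times Y$, $(x,\xi)\mapsto(f(x),df(x)\xi)$, is $\mathrm{sc}^m$.

A map is *sc-smooth* if it is $\mathrm{sc}^m$ for all $m$.

Tuples of $\mathrm{sc}^m$ maps are $\mathrm{sc}^m$. By the chain rule [HWZ1], so are compositions of $\mathrm{sc}^m$ maps. A map that is classically $C^\infty$ from $X_k$ to $Y_k$ for every $k$ is sc-smooth, because its tangent map again has this property.

Our scale $E$ is a sc-Banach space. Indeed, finitely supported sequences are dense in every level, and the inclusion $E_{k+1}\to E_k$ is the norm limit of its finite-rank truncations. Addition, multiplication by complex scalars, and the inner product $\langle x,y\rangle=\sum x_n\bar y_n$ are $C^\infty$ on every level, hence sc-smooth. The same is true of the sc-isomorphism

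$$N:E^1\to E,\qquad Nx=(nx_n)_n,$$

and of its inverse.

Let $\mathcal B$ be the set of smooth functions $\phi:\mathbb R\to\mathbb C$ for which each of $\phi,\phi',\phi'',\dots$ is bounded. Write $\phi(tN)x=(\phi(nt)x_n)_n$.

**Lemma.** *For every $\phi\in\mathcal B$, the map $M_\phi:\mathbb R\times E\to E$, $M_\phi(t,x)=\phi(tN)x$, is sc-smooth.*

*Proof.* On $E_k$ the operators $\phi(tN)$ have norm at most $\sup|\phi|$. For fixed $x\in E_k$, the curve $t\mapsto\phi(tN)x$ is continuous in $E_k$ by dominated convergence. Hence $M_\phi$ is $\mathrm{sc}^0$ for every $\phi\in\mathcal B$.

For $x,\xi\in E_1$, the fundamental theorem of calculus in each coordinate gives

$$M_\phi(t+\tau,x+\xi)-M_\phi(t,x)=M_\phi(t,\xi)+\tau\int_0^1M_{\phi'}\big(t+\sigma\tau,\,N(x+\xi)\big)\,d\sigma .$$

Since $M_{\phi'}$ is $\mathrm{sc}^0$, the integral tends to $M_{\phi'}(t,Nx)$ in $E_0$ as $(\tau,\xi)\to0$ in $\mathbb R\times E_1$. So the differential exists, and

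$$TM_\phi(t,x,\tau,\xi)=\Big(N^{-1}M_\phi(t,Nx),\;\;M_\phi(t,\xi)+\tau M_{\phi'}(t,Nx)\Big).$$

Suppose that $M_\phi$ is $\mathrm{sc}^m$ for all $\phi\in\mathcal B$. This formula and the chain rule show that every $TM_\phi$ is $\mathrm{sc}^m$, so every $M_\phi$ is $\mathrm{sc}^{m+1}$. The lemma follows by induction. ∎

## 3. Proof of Theorem 1

### Step 1. An invertible operator with a very small eigenvalue

Choose a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Let $\eta(r)=e^{-1/r}$ for $r>0$ and $\eta(r)=0$ for $r\le0$. With $v=(2^{-n})_n\in E_\infty$, put

$$z(t)=\chi(2-tN)v,\qquad r(t)=\|z(t)\|_0^2,\qquad \varepsilon(t)=\eta(r(t)),\qquad A_t=\chi(tN)+\varepsilon(t)\,\mathrm{id}.$$

These have the following properties.

- **(P1)** The maps $t\mapsto z(t)$ and $(t,x)\mapsto A_tx$ are sc-smooth. In particular, $z(t)\in E_\infty$.
- **(P2)** For $t\le0$, we have $z(t)=0$ and $A_t=\mathrm{id}$.
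- **(P3)** For $t>0$, we have $z(t)\ne0$, the operator $A_t$ is a complex linear sc-isomorphism, and $A_tz(t)=\varepsilon(t)z(t)$.

Property (P1) follows from the Lemma and the chain rule, and (P2) is immediate. For (P3), note that $z(t)_n=2^{-n}$ when $n\ge2/t$. So $z(t)\neq 0$, and $A_t$ is diagonal with entries between $\varepsilon(t)>0$ and $2$. Finally, $\chi(tN)z(t)=0$ because $\chi(\lambda)\chi(2-\lambda)=0$ for all real $\lambda$.

### Step 2. The map, its zeros and its differentials

Define $G:\mathbb C\to\mathbb C$ by

$$G(a+ib)=1+\exp\big(\arctan b+4i\arctan(2a-1)\big).$$

The exponent maps $\mathbb C$ diffeomorphically onto the rectangle $|\mathrm{Re}|<\pi/2$, $|\mathrm{Im}|<2\pi$. Hence $G$ is a local diffeomorphism. It vanishes exactly where the exponent is $\pm\pi i$, so $G^{-1}(0)=\{0,1\}$. The function $G$ and each of its partial derivatives are bounded, since this is true of $\arctan$.

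For $t\le0$ put $h_t=\mathrm{id}$. For $t>0$, every level splits as $E_k=(E_k\cap z(t)^\perp)\oplus\mathbb Cz(t)$, and we put

$$\boxed{\;h_t\big(y+u\,z(t)\big)=A_t\big(y+G(u)\,z(t)\big)\qquad\text{for } y\perp z(t),\ u\in\mathbb C.\;}$$

In other words, $h_t=A_t\circ(\mathrm{id}\oplus G)$. Since $A_t$ is injective, the zeros of $h_t$ are given by $y=0$ and $u\in\{0,1\}$. The map $h_t$ is classically smooth on every level, and its differential $A_t\circ(\mathrm{id}\oplus dG(u))$ is a sc-isomorphism at every point. The total differential is surjective because $dh(t,x)(0,\xi)=dh_t(x)\xi$. Thus (a), (b) and (c) hold once we know that $h$ is sc-smooth.

### Step 3. Smoothness

Define $K:\mathbb R\times\mathbb C\to\mathbb C$ by

$$K(r,w)=e^{-1/r}\big(G(w/r)-w/r\big)\quad\text{for } r>0,\qquad K(r,w)=0\quad\text{for } r\le0.$$

For $r>0$, each partial derivative of $K$ is a finite sum of terms $e^{-1/r}\,p(1/r,w,\bar w)\,B(w/r)$. Here $p$ is a polynomial, and $B$ is $1$, $G$ or a partial derivative of $G$, so $B$ is bounded. These terms tend to $0$ as $r\downarrow0$, locally uniformly in $w$. Hence $K$ is a smooth function on $\mathbb R\times\mathbb C$.

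If $t>0$ and $x=y+uz(t)$ as in Step 2, then $u=\langle x,z(t)\rangle/r(t)$. By (P3),

$$h_t(x)=A_tx+\varepsilon(t)\big(G(u)-u\big)z(t).$$

Together with (P2), this gives, for all $t\in\mathbb R$,

$$h(t,x)=A_tx+K\big(r(t),\langle x,z(t)\rangle\big)\,z(t).\tag{1}$$

This map is sc-smooth by (P1) and the chain rule. ∎

**Remark (points of level zero).** Scale calculus defines the total differential $dh(t,x)$ only for $x\in E_1$. In [FZW] its formula is also evaluated at $x\in E_0$, and the same can be done here. For $t\le0$ the formula is $(\tau,\xi)\mapsto\xi$. Near any $t>0$, only finitely many entries of $\chi(tN)$ and of $z(t)$ vary, so (1) is classically smooth on $\mathbb R\times E_0$ there. In both cases the differential restricts to $dh_t(x)$, so it is surjective at these points too.

## 4. Proof of Theorem 2

Put $s(t,x)=(t,e^{itN}x)$. Its inverse is $(t,x)\mapsto(t,e^{-itN}x)$, and both maps are sc-smooth by the Lemma.

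Let $\delta_n$ be the $n$-th standard basis vector of $E$. Since $ds(t,x)(0,\xi)=(0,e^{itN}\xi)$, we have

$$\big(ds(t+\pi/n,x)-ds(t,x)\big)(0,\delta_n)=\big(0,-2e^{int}\delta_n\big).$$

Therefore $\|ds(t+\pi/n,x)-ds(t,x)\|_{\mathcal L(F_k,F_k)}\ge2$ for all $n$, all $k$ and all $(t,x)\in F_{k+1}$. Letting $n\to\infty$ proves the theorem. ∎

## 5. The inverse function theorem

Part (i) below answers the Question in [FZW, §2] in the negative and strengthens [FZW, Lemma 2.2]. Part (ii) is [FZW, Lemma 2.3]. Differentials at points of level zero are understood as in the Remark above.

**Corollary.** *There are sc-smooth maps $S,\tilde S:F\to F$ that fix $0$, whose differentials are sc-isomorphisms at every point of $F_0$, and which satisfy the following for every $k\ge 0$.*

- *(i) $S$ is injective on no neighbourhood of $0$ in $F_k$, and $S(F_0)$ contains no neighbourhood of $0$ in $F_k$.*
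- *(ii) $\tilde S$ is bijective, but $\tilde S^{-1}:F_k\to F_0$ is discontinuous at $0$.*

*Proof.* We take

$$S(t,x)=(t,h_t(x)),\qquad \tilde S(t,x)=(t,A_tx).$$

So that their differentials preserve all levels even at base points outside $F_\infty$, we first make the cutoffs in Step 1 compactly supported.

Choose smooth $\gamma,\psi:\mathbb R\to[0,1]$ with compact support in $(0,\infty)$, such that $\gamma=1$ on $[1,2]$ and $\psi=1$ on the support of $\gamma$. With $\theta=\tanh t$, put

$$z(t)=\gamma(\theta N)v,\qquad A_t=\mathrm{id}-\big(1-\varepsilon(t)\big)\psi(\theta N),$$

where $r$ and $\varepsilon$ are defined from $z$ as before. Then (P1) and (P2) hold as before. For $t>0$ we have $0<\theta<1$, so some $n\theta$ lies in $[1,2]$, and $z(t)\neq0$. The entries of $A_t$ lie in $[\varepsilon(t),1]$, and $\psi\gamma=\gamma$. This gives (P3). Steps 2 and 3 used only (P1)–(P3), so they apply unchanged.

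For $t\le0$, both $dS$ and $d\tilde S$ are the identity. Near any $t>0$, the maps $h_t(x)-x$ and $A_tx-x$ depend smoothly on $t$ and finitely many coordinates of $x$, and they take values in the span of finitely many $\delta_n$. Their $t$-derivatives therefore lie in $E_\infty$. So on every level, $dS$ and $d\tilde S$ are bounded triangular operators with invertible diagonal blocks. They are thus sc-isomorphisms.

Now let $t\downarrow0$, and abbreviate $z=z(t)$, $r=r(t)$ and $\varepsilon=\varepsilon(t)$. By (P1) and (P2), $z\to0$ in every level. Hence $r\to0$ and $\varepsilon/r\to0$.

(i) We have $S(t,0)=S(t,z)$ with $z\ne0$. Since $G$ omits the value $1$, the map $h_t$ omits $A_tz=\varepsilon z$. So the points $(t,\varepsilon z)$ tend to $0$ in every level and lie outside $S(F_0)$.

(ii) The map $\tilde S$ is bijective by (P2) and (P3). The points $(t,\varepsilon z/r)$ tend to $0$ in every level. Their preimages are $(t,z/r)$, and $\|z/r\|_0=r^{-1/2}\to\infty$. ∎

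## 6. The surjectivity claim for the original example

This section is not used above. It explains why a different nonlinearity is needed to obtain the full statement of [FZW, Theorem 2.5].

For $t>0$, the map in the arXiv version of [FZW] is

$$H(t,f)=f-p\,(1-\alpha+p)\,\beta_t,\qquad p=\langle f,\beta_t\rangle_{L^2},\qquad\alpha(t)=e^{-e^{1/t^2}}.$$

Here $\|\beta_t\|_{L^2}=1$, so the nonzero function $\dot\beta_t=\partial_t\beta_t$ is orthogonal to $\beta_t$. The partial differential of $H$ is singular on the hyperplane $p=\alpha/2$. The proof in [FZW] checks surjectivity of $dH$ only at the point $f=\frac\alpha2\beta_t$ of this hyperplane. At a general point of the hyperplane,

$$\big\langle dH(t,f)(\tau,\xi),\,\beta_t\big\rangle=\tau\Big(\tfrac12\alpha\dot\alpha-\langle f,\dot\beta_t\rangle\Big).$$

This vanishes for all $(\tau,\xi)$ at the smooth point

$$f=\tfrac12\alpha\,\beta_t+\tfrac12\alpha\dot\alpha\,\frac{\dot\beta_t}{\|\dot\beta_t\|_{L^2}^{2}},$$

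so $dH$ is not surjective there. The branching of $H^{-1}(0)$ and transversality along it are unaffected. Theorem 1 shows that the statement of [FZW, Theorem 2.5] is true as written.
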